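\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[comma,authoryear]{natbib}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Concentration and Markups Through the Average Match}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the formula of Alviarez, Fioretti, Kikkawa, and Morlacco (2025), which approximates the aggregate markup in firm-to-firm trade by a linear function of exporter and importer concentration. The two concentration indices are the market shares of the average match. To first order, the industry therefore prices as that one match does, and the formula is the tangent plane of the pair-level pricing rule. The argument needs no infinite series and no separate aggregation of the two sides of the market. It also dispenses with the assumption of limited markup dispersion, and it bounds the error uniformly over networks.
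\end{abstract}

\section{Introduction}

Trade in intermediate inputs runs through lasting relationships in which both parties influence the price. Customs records show who trades with whom, but they do not show costs. A formula that turns observed shares into an industry markup is therefore useful, and so is knowing why it holds.

\citet{afkm2025}, henceforth AFKM, provide such a formula in their Proposition~1. It expresses the aggregate markup through two network-based Herfindahl--Hirschman indices (HHIs). They make two assumptions: effective bargaining weights are nearly constant, and markups are close enough together for their harmonic mean to be replaced by their arithmetic mean. They then expand and aggregate an oligopoly sum and an oligopsony sum, one at a time.

The first contribution of this paper is a simpler proof. Draw one dollar of trade at random and record the supplier share and buyer share of the match it belongs to. The expected values of these shares are exactly the two HHIs. To first order, the average of a smooth function is its value at the average. Hence the whole network can be replaced by one match \emph{before anything is computed}, and it only remains to read off two slopes.

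The second contribution is to identify what the formula requires. The dispersion assumption is never used. The assumption on bargaining weights can be removed by the same argument, but one coefficient then changes.

Two qualifications apply. First, the original derivation is already brief, and the saving lies in the steps and the hypothesis that are removed. Second, AFKM state their result with an approximation sign and no remainder. I make the sign precise by bounding the error with quantities that their derivation treats as negligible. These include higher-order terms in the shares, and Section~\ref{sec:large} shows that no version of the result can do without them.

This paper belongs to the literature that derives concentration indices from models of imperfect competition. \citet{grassi2018} and \citet{bcg} connect sectoral markups to the HHI, and \citet{hm2010} build an index for markets with power on both sides. \citet{ns2025} and \citet{koh2024} use Taylor approximations to relate concentration to welfare. The tools used here are classical. Probabilistic readings of the HHI go back to \citet{simpson1949}; see \citet{abc2019} for the history. Exchanging an average with a smooth function is the delta method \citep[e.g.,][]{oehlert1992}.

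The nearest work is Appendix~A of AFKM, which contains the only earlier derivation that I know. The model, the indices, and the formula are theirs, and identity~\eqref{eq:mean} below is implicit in the way they regroup their sums. What changes here is that the identity comes first and does all of the aggregation.

\section{Theory}

Sections~\ref{sec:env} and~\ref{sec:barg} restate the model and the pair-level markup, which AFKM take from \citet{afkm2024}. Section~\ref{sec:agg} contains the main result.

\subsection{Environment}\label{sec:env}

Finitely many exporters $i$ and importers $j$ trade along a given set of links, at prices $p_{ij}>0$ and in quantities $q_{ij}>0$. All sums run over these links. An exporter with total output $q_i$ has marginal cost $c_i=k_iq_i^{\kappa}$, where
\[
\kappa\equiv\frac{1-\theta}{\theta},\qquad \theta\in(0,1].
\]
Each importer bundles its foreign inputs with a constant elasticity of substitution $\rho>1$. The bundle has share $\gamma\in(0,1)$ in a constant-returns Cobb--Douglas technology, and output is sold under monopolistic competition with demand elasticity $\nu>1$. Put
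\[
\eta\equiv1+\gamma(\nu-1)>1,\qquad b\equiv\frac{\rho-\eta}{\rho-1}<1.
\]
No ordering of $\rho$ and $\eta$ is imposed.

\subsection{Bargaining and Pair-Level Markups}\label{sec:barg}

Prices are set by Nash-in-Nash bargaining \citep{hw1988}, with weight $\phi\in(0,1)$ on the importer. The supplier share and the buyer share of a match are
\[
s_{ij}\equiv\frac{p_{ij}q_{ij}}{\sum_k p_{kj}q_{kj}},\qquad
x_{ij}\equiv\frac{q_{ij}}{\sum_k q_{ik}}.
\]
The equilibrium markup $\mu_{ij}\equiv p_{ij}/c_i$ satisfies
\begin{equation}\label{eq:pair}
\mu_{ij}=(1-\omega_{ij})f(s_{ij})+\omega_{ij}\,g(x_{ij}),
\end{equation}
where $f$ is the oligopoly markup and $g$ is the oligopsony markdown:
\begin{equation}\label{eq:fg}
f(s)=1+\frac{1}{(\rho-1)(1-bs)},\qquad
g(x)=\int_0^1(1-tx)^{\kappa}\,dt.
\end{equation}
AFKM write these same functions as $\varepsilon/(\varepsilon-1)$, with $\varepsilon=\rho-(\rho-\eta)s$, and as $\theta[1-(1-x)^{1/\theta}]/x$. The effective bargaining weight is $\omega_{ij}=\omega(s_{ij})\in(0,1)$, where
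\begin{equation}\label{eq:omega}
\omega(s)=\frac{\phi\lambda(s)}{1-\phi+\phi\lambda(s)},\qquad
\lambda(s)=\frac{(1-b)s}{(1-bs)\left[1-(1-s)^{1-b}\right]}.
\end{equation}
So that nothing rests on a citation, Appendix~\ref{app:pair} rederives \eqref{eq:pair} from the bargaining problem.

Since $f$ and $g$ are monotone, their values at $0$ and $1$ give
\begin{equation}\label{eq:range}
\theta\le g\le1<f\le\bar\mu\equiv\max\left\{\frac{\rho}{\rho-1},\frac{\eta}{\eta-1}\right\}
\qquad\text{on }[0,1].
\end{equation}

\subsection{Aggregate Markups}\label{sec:agg}

Let $\iota_{ij}\equiv p_{ij}q_{ij}/\sum_{k,l}p_{kl}q_{kl}$, and let $\E$ denote the average over matches with these weights. The aggregate markup is the harmonic mean\footnote{AFKM equate this mean with sales over variable cost, $\sum p_{ij}q_{ij}/\sum\theta c_iq_{ij}$. That ratio in fact equals $\mu/\theta$. Their derivation and their formula concern the harmonic mean. Dividing by $\theta$ gives the corresponding results for the ratio.}
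\[
\mu\equiv\bigl(\E[1/\mu_{ij}]\bigr)^{-1}.
\]
Write $\varphi_j\equiv\sum_i\iota_{ij}$ and $\varphi_i\equiv\sum_j\iota_{ij}$ for the trade shares of importer $j$ and exporter $i$, and $x^r_{ij}\equiv\iota_{ij}/\varphi_i$ for the share of $j$ in the revenue of $i$. The two concentration indices are
\[
HHI^{\text{suppliers}}\equiv\sum_j\varphi_j\sum_i s_{ij}^2,\qquad
HHI^{\text{buyers}}\equiv\sum_i\varphi_i\sum_j x^r_{ij}x_{ij}.
\]
Because $\varphi_js_{ij}=\iota_{ij}=\varphi_ix^r_{ij}$, they are the coordinates of the average of $z_{ij}\equiv(s_{ij},x_{ij})$:
\begin{equation}\label{eq:mean}
H\equiv\bigl(HHI^{\text{suppliers}},\,HHI^{\text{buyers}}\bigr)=\E[z_{ij}].
\end{equation}

The error will be measured by
\[
\delta\equiv\E|\omega_{ij}-\phi|,\qquad
\tau\equiv\E|z_{ij}|^2=\sum_j\varphi_j\sum_i s_{ij}^3+\sum_i\varphi_i\sum_j x^r_{ij}x_{ij}^2.
\]
Assumption~1 of AFKM, that $\omega_{ij}\approx\phi$ on every match, makes $\delta$ small. The two sums in $\tau$ are the leading higher-order terms that their derivation discards.

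\begin{proposition}\label{prop:main}
Let
\begin{align*}
L\equiv{}&(1-\phi)\frac{\rho}{\rho-1}+\phi\\
&+(1-\phi)\frac{\rho-\eta}{(\rho-1)^2}\,HHI^{\text{suppliers}}
-\phi\,\frac{1-\theta}{2\theta}\,HHI^{\text{buyers}}.
\end{align*}
There is a constant $C$, depending only on $(\rho,\eta,\theta)$, such that on every network
\[
|\mu-L|\le C(\delta+\tau).
\]
\end{proposition}

\noindent\textbf{Proof.} The argument is in Appendix~\ref{app:main}.

\medskip
This is the approximation $\mu\approx L$ of AFKM, for the same parameters and networks, without their Assumption~2 on dispersion. Each part of $L$ belongs to a single match. The intercept is the markup of a match with negligible shares, and the two coefficients are the responses of $(1-\phi)f+\phi g$ to its supplier share and its buyer share.

\subsubsection{Comparison with the Original Derivation}

Both arguments replace $\omega_{ij}$ by $\phi$. AFKM take three further steps. They pass from the harmonic to the arithmetic mean by assumption. They aggregate the oligopoly term by placing a geometric series inside a reciprocal and truncating, following \citet{grassi2018}. Finally, they expand the oligopsony quotient and aggregate it separately.

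Here one fact replaces the change of mean and both aggregations: affine functions commute with averages. That step uses no functional form, and the arithmetic mean of markups never appears. The only calculation left is $f'(0)=b/(\rho-1)$ and $g'(0)=-\kappa/2$.

\subsubsection{Concentration and Effective Bargaining Power}

Since the aggregation step works for any bounded pricing rule that is smooth near zero shares, it applies equally when $\omega$ varies. Here and below, constants in $O(\cdot)$ depend only on $(\rho,\eta,\theta)$.

\begin{proposition}\label{prop:weights}
On every network,
\[
\mu=L-\frac{\phi(1-\phi)}{2}\,\frac{\rho-\eta}{(\rho-1)^2}\,HHI^{\text{suppliers}}+O(\tau).
\]
\end{proposition}

\noindent\textbf{Proof.} The argument is in Appendix~\ref{app:extra}.

\medskip
Letting the weight vary thus multiplies the first-order coefficient on exporter concentration by $1-\phi/2$. This is why $\delta$ appears in Proposition~\ref{prop:main}.

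\section{Accuracy at High Concentration}\label{sec:large}

AFKM also apply the formula when shares are large, noting that the linear markdown fits well globally for $\theta$ between $0.4$ and $0.75$. In that setting explicit constants matter. The next bound is not needed for Proposition~\ref{prop:main}. It follows the order of their steps and attaches an error to each, with $V\equiv\E(\mu_{ij}-\E\mu_{ij})^2$ measuring dispersion.

\begin{proposition}\label{prop:large}
Let $A\equiv b^2/(\eta-1)$ and $B\equiv(1-\theta)(1-2\theta)/(2\theta)$. On every network,
\[
|\mu-L|\le(\bar\mu-\theta)\delta+\frac{V}{\theta}
+(1-\phi)A\,HHI^{\text{suppliers}}+\phi|B|\,HHI^{\text{buyers}}.
\]
If every firm has exactly one partner, then $\delta=V=0$ and $\mu-L=(1-\phi)A+\phi B$.
\end{proposition}

\noindent\textbf{Proof.} The argument is in Appendix~\ref{app:extra}.

\medskip
The buyer-side constant satisfies $|B|\le0.15$ for $\theta\in[0.4,0.75]$, and it vanishes at $\theta=1/2$. The supplier-side constant can be larger. Take AFKM's calibration $\rho=7$, $\eta=2.5$, $\theta=0.75$, with $\phi=1/2$, so that $A=3/8$ and $B=-1/12$. With exclusive pairs, both of their assumptions hold exactly, yet
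\[
\mu=\tfrac{29}{24}\approx1.21\qquad\text{and}\qquad L=\tfrac{17}{16}\approx1.06.
\]
The term $\tau$ therefore cannot be deleted from Proposition~\ref{prop:main}, even under Assumption~2.

\section{Concluding Remarks}

Network-based HHIs govern the aggregate markup to first order because they are the shares of the average match. Bargaining determines the intercept and the slopes, and plays no part in the aggregation. The same two indices will therefore arise in any model whose pair-level markup is a smooth positive function of the two shares. The linear formula is a tangent plane at zero concentration, so applications to sparse networks should allow for the curvature measured in Proposition~\ref{prop:large}.

\appendix
\numberwithin{equation}{section}
\section*{Appendix}

\section{Proof of Proposition \ref{prop:main}}\label{app:main}

Let $M(s,x)\equiv(1-\phi)f(s)+\phi g(x)$. By \eqref{eq:pair} and \eqref{eq:range}, both $M$ and $\mu_{ij}$ take values in $[\theta,\bar\mu]$, and $\E|\mu_{ij}-M(z_{ij})|\le\bar\mu\delta$.

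Each of $M$ and $1/M$ differs from its tangent plane at the origin by $O(|z|^2)$ on all of $[0,1]^2$. On $[0,\frac12]^2$ this is Taylor's theorem, since $1-bs$ and $1-tx$ are at least $\frac12$ there and the second derivatives are bounded uniformly in $\phi$. Elsewhere $|z|\ge\frac12$, and the function and the plane are both bounded.

By \eqref{eq:mean}, the average of the tangent plane of $1/M$ over matches equals its value at $H$. Since $|H|^2\le\E|z_{ij}|^2=\tau$,
\[
\frac1\mu=\E\left[\frac1{M(z_{ij})}\right]+O(\delta)=\frac1{M(H)}+O(\delta+\tau).
\]
Multiplying by $\mu M(H)\le\bar\mu^2$ gives
\[
\mu=M(H)+O(\delta+\tau).
\]
Finally, \eqref{eq:fg} gives
\[
f(0)=\frac{\rho}{\rho-1},\quad f'(0)=\frac{\rho-\eta}{(\rho-1)^2},\quad
g(0)=1,\quad g'(0)=-\kappa\int_0^1t\,dt=-\frac{1-\theta}{2\theta}.
\]
So the tangent plane of $M$ takes the value $L$ at $H$, and $M(H)=L+O(\tau)$. \hfill$\square$

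\section*{Supplementary Appendix}

\section{Derivation of Pair-Level Markups}\label{app:pair}

This appendix verifies \eqref{eq:pair}, which is due to \citet{afkm2024} and is the starting point of both the original proof and the present one. Fix a match and write $p,q,s,x$ for its price, quantity, and shares. The negotiation holds fixed the importer's other input prices and the exporter's other sales. It maximizes $G_i^{1-\phi}G_j^{\phi}$ over prices at which both gains from trade, $G_i$ and $G_j$, are positive.

Let $P\equiv(\sum_kp_{kj}^{1-\rho})^{1/(1-\rho)}$, so that $d\ln P/d\ln p=s$. The importer's unit cost is proportional to $P^\gamma$. Its profit $\pi_j$ and its spending on foreign inputs are therefore proportional to $P^{\gamma(1-\nu)}=P^{1-\eta}$. Hence $q\propto p^{-\rho}P^{\rho-\eta}$, and the demand elasticity is $\varepsilon=\rho-(\rho-\eta)s=1+(\rho-1)(1-bs)$.

Losing the match multiplies $P^{1-\rho}$ by $1-s$, and leaves a profit that does not depend on $p$. Thus
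\[
G_j=\pi_j\left[1-(1-s)^{1-b}\right],\qquad
\frac{dG_j}{d\ln p}=-(\eta-1)s\,\pi_j=-(\varepsilon-1)\lambda(s)\,G_j.
\]
Serving the match costs the exporter $q\int_0^1k_i(q_i-tq)^\kappa\,dt=c_iq\,g(x)$. Thus
\[
G_i=c_iq\,[\mu_{ij}-g(x)],\qquad
\frac{dG_i}{d\ln p}=(1-\varepsilon)pq+\varepsilon c_iq=(\varepsilon-1)c_iq\,[f(s)-\mu_{ij}].
\]
The first-order condition $(1-\phi)\,d\ln G_i+\phi\,d\ln G_j=0$ becomes
\[
(1-\phi)[f(s)-\mu_{ij}]=\phi\lambda(s)[\mu_{ij}-g(x)],
\]
which is \eqref{eq:pair} with the weight \eqref{eq:omega}. \hfill$\square$

\section{Proofs of Propositions \ref{prop:weights} and \ref{prop:large}}\label{app:extra}

\paragraph{Proposition \ref{prop:weights}.}
Let $M^*(s,x)\equiv(1-\omega(s))f(s)+\omega(s)g(x)$, so that $\mu_{ij}=M^*(z_{ij})$ exactly. By \eqref{eq:omega},
\[
\frac1{\lambda(s)}=(1-bs)\int_0^1(1-ts)^{-b}\,dt.
\]
Hence $\lambda$ extends to a smooth positive function on $[0,\frac12]$, with $\lambda(0)=1$ and $\lambda'(0)=b/2$. It follows that $\omega(0)=\phi$ and $\omega'(0)=\phi(1-\phi)b/2$.

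The function $M^*$ takes values in $[\theta,\bar\mu]$. Its second derivatives on $[0,\frac12]^2$ are bounded uniformly in $\phi$, because $1-\phi+\phi\lambda\ge\min\{1,\lambda\}$. Appendix~\ref{app:main} therefore applies to $M^*$ with $0$ in place of $\delta$, and shows that $\mu$ is within $O(\tau)$ of the tangent plane of $M^*$ evaluated at $H$. Since $M^*-M=-(\omega-\phi)(f-g)$, that plane is the tangent plane of $M$ minus
\[
\omega'(0)\,[f(0)-g(0)]\,s=\frac{\phi(1-\phi)}2\,\frac{\rho-\eta}{(\rho-1)^2}\,s.
\]
Evaluating at $H$ gives the claim. \hfill$\square$

\paragraph{Proposition \ref{prop:large}.}
Let $a\equiv\E\mu_{ij}$. Expanding the square gives
\[
\E\left[\frac{(\mu_{ij}-a)^2}{\mu_{ij}}\right]=\frac a\mu\,(a-\mu).
\]
Hence $a\ge\mu$, and then $a-\mu\le V/\theta$. By \eqref{eq:pair} and \eqref{eq:range}, $|a-\E M(z_{ij})|\le(\bar\mu-\theta)\delta$.

Let $r_f$ and $r_g$ be $f$ and $g$ minus their tangent lines at $0$. By \eqref{eq:mean},
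\[
\E M(z_{ij})-L=(1-\phi)\,\E r_f(s_{ij})+\phi\,\E r_g(x_{ij}).
\]
By \eqref{eq:fg}, $f$ is convex, while $g$ is convex if $\kappa\ge1$ and concave if $\kappa\le1$. Each remainder $r(y)$ therefore lies between its tangent $0$ and its chord $r(1)y$. Direct evaluation gives $r_f(1)=A$ and $r_g(1)=\theta-1+\kappa/2=B$. Averaging and using \eqref{eq:mean} once more proves the inequality.

If every firm has one partner, then $z_{ij}=(1,1)$ on every match and $\lambda(1)=1$. So $\delta=V=0$ and $\mu=M(1,1)=L+(1-\phi)A+\phi B$. \hfill$\square$

\end{document}
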